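\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Perim}{\mathrm{Perim}}
\newcommand{\area}{\mathrm{area}}

\begin{document}
\title[Families of polygons and filling geodesics]{The sharp isoperimetric inequality for families of hyperbolic polygons, and the lengths of filling geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the infimum of the total perimeter of $k$ hyperbolic polygons with prescribed total area and total number of sides, with no hypothesis on the angles. As a consequence we find the exact range of validity of the isoperimetric inequality of Sanki--Vadnere and Gao--Wang--Wang. Their hypothesis $\theta\geq 90^\circ$ can be replaced by $\theta\geq\theta_*\approx 37.57^\circ$, and by no smaller constant.

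We also prove that a filling multi-geodesic on a hyperbolic surface of genus $g$ with $p\geq1$ cusps has length at least $(8g-8+4p)\log(1+\sqrt2)$. This is sharp for every $(g,p)$, and it extends to surfaces with geodesic boundary.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a connected, oriented, complete hyperbolic surface of finite area, with compact and possibly empty geodesic boundary. A \emph{multi-geodesic} $\Gamma$ is a finite union of closed geodesics in the interior of $X$, and $\ell(\Gamma)$ denotes its total length. It \emph{fills} if each component of $X\setminus\Gamma$ is a disc, a once-punctured disc, or an annulus containing one component of $\partial X$. A \emph{filling pair} is a filling multi-geodesic made of two simple closed geodesics.

For closed surfaces of genus $g$, Aougab and Huang~\cite{AH} conjectured that no filling pair is shorter than half the perimeter of the regular right-angled $(8g-4)$-gon. Sanki and Vadnere~\cite{SV} deduced this from an isoperimetric inequality for several polygons, and Gaster~\cite{Gas} gave another proof.

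To state the inequality, fix integers $N\geq c\geq3$. We say that hyperbolic polygons $P_1,\dots,P_k$, with $n_1,\dots,n_k$ sides, form a \emph{family of type $(N,c)$} if
$$n_i\geq c\ \text{ for all } i\qquad\text{and}\qquad N-c=\sum_{i=1}^k(n_i-c).$$
Let $\mathcal R$ be the regular $N$-gon whose area is the total area of the family, and let $\theta$ be its interior angle. The main theorem of~\cite{SV} says that
\begin{equation}\label{eq:SV}
\sum_{i=1}^k\Perim(P_i)\geq\Perim(\mathcal R),
\end{equation}
provided that $c=4$, all $n_i$ are even, and $\theta\geq\pi/2$. Gao, Wang and Wang removed the parity condition (Theorem 3.1 in~\cite{GWW}), still for $c=4$ and $\theta\geq\pi/2$. They used this to extend the Aougab--Huang bound to all filling multi-geodesics on closed surfaces. When $N=c$, so that all the polygons have the same number of sides, it is shown in~\cite{SV2} that \eqref{eq:SV} holds above a critical angle and fails below it.

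Our main result is the optimal bound for every type and every area. Let $L(n,a)$ be the perimeter of the regular $n$-gon of area $a$, that is,
\begin{equation}\label{eq:L}
L(n,a)=2n\cosh^{-1}\left(\frac{\cos\frac{\pi}{n}}{\cos\frac{a+2\pi}{2n}}\right)\quad\text{for } 0\leq a<(n-2)\pi,
\end{equation}
and put $L(n,a)=+\infty$ for $a\geq(n-2)\pi$.

\begin{theorem}[Main Theorem]\label{thm:main}
Let $P_1,\dots,P_k$ be a family of type $(N,c)$ with total area $a$. Then
\begin{equation}\label{eq:main}
\sum_{i=1}^k\Perim(P_i)\geq\min_{j,\,t}\big[L(N,a-jt)+jL(c,t)\big],
\end{equation}
where $j\in\{0,\dots,k-1\}$, $0\leq t<(c-2)\pi$ and $jt\leq a$. The right-hand side is the infimum of the left-hand side over all such families with the given $k,N,c,a$. If equality holds, then one of the polygons is a regular $N$-gon and the others are congruent regular $c$-gons.
\end{theorem}

Every finite family of polygons has a type with $c=3$, so triangles are covered. The theorem tells us exactly when \eqref{eq:SV} holds.

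\begin{cor}\label{cor:threshold}
For $0<t<(c-2)\pi$, the equation $L(N,b)=L(N,b-t)+L(c,t)$ has a unique solution $b(t)\in(t,(N-2)\pi)$, and $\inf_t b(t)>0$. Let $\Theta(N,c)$ be the interior angle of the regular $N$-gon of area $\inf_t b(t)$.

Let $\mathcal R$ be a regular $N$-gon with interior angle $\theta$. Then \eqref{eq:SV} holds for all families of type $(N,c)$ and total area $\area(\mathcal R)$ if and only if $\theta\geq\Theta(N,c)$. If $\theta>\Theta(N,c)$, equality holds only when $k=1$ and $P_1$ is regular.
\end{cor}

In the case $c=4$ of~\cite{SV} and~\cite{GWW}, we also find the best threshold that does not depend on $N$. Define
$$\rho=\min_{0<t<2\pi}\frac{L(4,t)}{t}\approx3.105,\qquad \theta_*=2\sin^{-1}(1/\rho)\approx37.57^\circ .$$
Thus $\rho$ is the least ratio of perimeter to area among hyperbolic quadrilaterals.

\begin{theorem}\label{thm:four}
We have $\Theta(N,4)\leq\theta_*$ for all $N\geq4$, and $\Theta(N,4)\to\theta_*$ as $N\to\infty$. Hence \eqref{eq:SV} holds for families of type $(N,4)$ whenever $\theta\geq\theta_*$, and $\theta_*$ is the least constant with this property.
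\end{theorem}

We then return to surfaces. Saha and Sanki~\cite{SS} proved that a filling pair on a once-punctured surface of genus $g$ has length at least $(8g-4)\log(1+\sqrt2)$, and they asked for the least length when there are several punctures. We allow any number of cusps and boundary components, and any filling multi-geodesic.

\begin{theorem}\label{thm:fill}
Suppose that $X$ is not closed. Let $\chi$ be its Euler characteristic and $B\geq0$ the total length of $\partial X$. Every filling multi-geodesic $\Gamma$ on $X$ satisfies
$$\ell(\Gamma)\geq4|\chi|\,s_0,\qquad\text{where } s_0=\cosh^{-1}\left(\sqrt2\cosh\frac{B}{8|\chi|}\right).$$
Equality holds if and only if no component of $X\setminus\Gamma$ is a disc, all crossings of $\Gamma$ are orthogonal, and all arcs between consecutive crossings have length $2s_0$.

Let $g\geq0$ and $p\geq1$ satisfy $2g-2+p>0$. Then equality occurs on some surface of genus $g$ with $p$ cusps. For each $B>0$, it also occurs on some compact surface of genus $g$ with $p$ boundary components of total length $B$.
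\end{theorem}

\begin{cor}\label{cor:pairs}
The least length of a filling multi-geodesic, over all hyperbolic surfaces of genus $g$ with $p\geq1$ cusps and no boundary, is $(8g-8+4p)\log(1+\sqrt2)$. It is attained by a filling pair, except when $(g,p)=(2,1)$, or $g=0$ and $p$ is odd.
\end{cor}

This answers the question of~\cite{SS} for all $p\geq2$, apart from spheres with an odd number of punctures. In the exceptional cases of the corollary the bound is strict for filling pairs, and we do not determine their least length.

\section{Perimeters of regular polygons}\label{sec:2}
In this section, we collect the properties of $L$ used throughout the paper, and we state the key proposition. We rely on the classical fact that the regular $n$-gon is the unique hyperbolic $n$-gon of least perimeter with a given area (Bezdek~\cite{Bez}; see also~\cite{DG}).

We use \eqref{eq:L} to define $L(n,a)$ for all real $n>2$. Then $L:(2,\infty)\times[0,\infty)\to[0,\infty]$ is continuous, and it is smooth on
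$$U=\{(n,a)\mid n>2,\ 0<a<(n-2)\pi\}.$$
Put
$$x=\frac{\pi}{n},\qquad y=\frac{a+2\pi}{2n},\qquad s=\cosh^{-1}\left(\frac{\cos x}{\cos y}\right).$$
In these coordinates $U=\{0<x<y<\pi/2\}$, $a=2n(y-x)$ and $L=2ns$. The interior angle of the regular polygon is $\pi-2y$. We have $ds=\lambda\,dy-u\,dx$, where
\begin{equation}\label{eq:lambda}
\lambda=\lambda(x,y)=\tan y\coth s=\frac{\sec y}{\sqrt{1-\tan^2x\cot^2y}},\qquad u=\tan x\coth s.
\end{equation}
Consequently,
\begin{equation}\label{eq:grad}
\frac{\partial L}{\partial a}=\lambda,\qquad\frac{\partial L}{\partial n}=2(s+ux-\lambda y).
\end{equation}

Parts (3) and (4) of the next lemma are from Sections 4, 5 and 7 of~\cite{SV}, where the use of (4) is credited to~\cite{Gas}. The fact that $L(n,\cdot)$ has a single inflection point appears in~\cite{GWW}. We include short proofs.

\begin{lemma}\label{lem:basic}
The following hold on $U$.
\begin{enumerate}
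\item The function $\lambda$ is increasing in $x$ and strictly convex in $y$. It tends to $+\infty$ as $y\to x$ and as $y\to\pi/2$.
\item If $y_1\neq y_2$ and $\lambda(x,y_1)=\lambda(x,y_2)=\lambda$, then
$$\sin y_1\sin y_2=\sin x,\qquad\cos y_1\cos y_2=\frac{\cos x}{\lambda}.$$
In particular, $\partial^2L/\partial a^2$ has the sign of $\sin^2y-\sin x$.
\item For fixed $a$, both $\partial L/\partial a$ and $L$ are strictly decreasing in $n$.
\item For fixed $y$, the function $n\mapsto L(n,2ny-2\pi)$ has negative second derivative.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By \eqref{eq:lambda},
\begin{equation}\label{eq:log}
\log\lambda=-\log\cos y-\tfrac12\log(1-q^2),\qquad q=\tan x\cot y\in(0,1).
\end{equation}
The first term is strictly convex in $y$. The second is an increasing convex function of $q$, and $q$ is convex in $y$. So $\log\lambda$, and hence $\lambda$, is strictly convex in $y$. The other assertions are clear from \eqref{eq:log}.

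(2) Put $C=\cos^2x$. By \eqref{eq:lambda}, the numbers $z_i=\cos^2y_i$ are the two roots of
$$\lambda^2z^2-C(\lambda^2+1)z+C=0.$$
Thus $z_1z_2=C/\lambda^2$ and $(1-z_1)(1-z_2)=1-C$, which are the two identities. Letting $\lambda$ decrease to its minimum value, we see that $\lambda(x,\cdot)$ is least where $\sin^2y=\sin x$.

(3) For fixed $a$ we have $-n\,\partial_n=x\partial_x+y\partial_y$, and
$$(x\partial_x+y\partial_y)\log\lambda=\frac{y}{\sin y\cos y}-\frac{y\tan y-x\tan x}{\sinh^2s}.$$
This is positive. Indeed, $\sinh^2s=\cos^2x\,(\tan^2y-\tan^2x)$ and $y/\tan y<x/\tan x$, so
$$\frac{y\sinh^2s}{\sin y\cos y}>\frac{y}{\tan y}(\tan^2y-\tan^2x)>y\tan y-x\tan x.$$
The statement about $L$ follows by integration, since $L(n,0)=0$.

(4) The second derivative is $-\frac{2x^2}{n}\frac{\partial u}{\partial x}$, and $\frac{\partial u}{\partial x}=\sec^2x\coth s+\frac{u\tan x}{\sinh^2s}>0$.
\end{proof}

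The main theorem rests on the following statement about two polygons which exchange area and sides.

\begin{prop}\label{prop:key}
Let $(n_1,a_1),(n_2,a_2)\in U$, and put
$$E(\nu,t)=L(n_1+\nu,a_1+t)+L(n_2-\nu,a_2-t).$$
\begin{enumerate}
\item The function $E$ does not have a local minimum at $(0,0)$.
\item If $n_1=n_2$ and $a_1\neq a_2$, then $E(0,\cdot)$ does not have a local minimum at $0$.
\end{enumerate}
\end{prop}

We use Proposition~\ref{prop:key} in \S\ref{sec:3} and prove it in \S\ref{sec:4}. Theorem~\ref{thm:four} is proved in \S\ref{sec:5}, and Theorem~\ref{thm:fill} in \S\ref{sec:6}--\S\ref{sec:7}.

\section{Proof of Main Theorem}\label{sec:3}
In this section, we derive Theorem~\ref{thm:main} and Corollary~\ref{cor:threshold} from Proposition~\ref{prop:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K$ be the compact set of real tuples $(m_i,a_i)_{i=1}^k$ with
$$m_i\geq c,\qquad a_i\geq0,\qquad\sum_i(m_i-c)=N-c,\qquad\sum_ia_i=a.$$
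Let $M$ be the minimum of $\sum_iL(m_i,a_i)$ on $K$. The given family defines a point of $K$, so
\begin{equation}\label{eq:chain}
M\leq\sum_iL(n_i,\area(P_i))\leq\sum_i\Perim(P_i)<\infty.
\end{equation}
Every point of $K$ at which the minimum is attained has the following properties.
\begin{enumerate}
\item If $m_i>c$, then $a_i>0$. Otherwise, choose $l$ with $a_l>0$, decrease $m_i$ and increase $m_l$. By Lemma~\ref{lem:basic}(3), the sum decreases.
\item At most one $m_i$ exceeds $c$. This follows from (1) and Proposition~\ref{prop:key}(1).
\item The positive areas $a_i$ with $m_i=c$ are all equal, by Proposition~\ref{prop:key}(2).
\end{enumerate}
Hence, up to order, a minimum point consists of one pair $(N,a-jt)$ with $a-jt>0$, of $j$ pairs $(c,t)$, and of $k-1-j$ pairs $(c,0)$. Conversely, every $(j,t)$ allowed in \eqref{eq:main} gives a point of $K$. So $M$ is the right-hand side of \eqref{eq:main}, and \eqref{eq:chain} proves the inequality.

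At a minimum point all the $m_i$ are integers. Replace each pair $(c,0)$ by a small regular $c$-gon, taking its area from the $N$-gon. This gives families of $k$ polygons whose total perimeters tend to $M$, so $M$ is the infimum.

Finally, suppose that equality holds in \eqref{eq:main}. By \eqref{eq:chain}, each $P_i$ is regular and $(n_i,\area(P_i))_i$ is a minimum point. All its areas are positive, so $j=k-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
Fix $t\in(0,(c-2)\pi)$ and put
$$D_t(b)=L(N,b)-L(N,b-t),\qquad t\leq b<(N-2)\pi.$$
By Lemma~\ref{lem:basic}(1), $\partial^2L/\partial a^2$ is strictly increasing in $a$, so $D_t$ is strictly convex. Moreover $D_t(t)=L(N,t)\leq L(c,t)$, the slope of $D_t$ at $b=t$ is $-\infty$, and $D_t(b)\to+\infty$ as $b\to(N-2)\pi$. So $b(t)$ exists and is unique, and
$$D_t(b)<L(c,t)\ \text{ if } t<b<b(t),\qquad D_t(b)>L(c,t)\ \text{ if } b>b(t).$$
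The function $D_t$ decreases as long as $b$ is below the inflection point of $L(N,\cdot)$. Thus $b(t)$ exceeds this inflection point, and $A:=\inf_tb(t)$ lies in $(0,(N-2)\pi)$.

Let $a=\area(\mathcal R)$, so that $\theta\geq\Theta(N,c)$ means $a\leq A$. If $a>A$, choose $t$ with $b(t)<a$. Then the regular $N$-gon of area $a-t$ and the regular $c$-gon of area $t$ violate \eqref{eq:SV}.

Now let $a\leq A$. We have $L(N,b)\leq L(N,b-t)+L(c,t)$ whenever $0\leq t\leq b\leq A$. Applying this $j$ times gives
$$L(N,a)\leq L(N,a-jt)+jL(c,t).$$
So \eqref{eq:SV} follows from Theorem~\ref{thm:main}. The last inequality is strict if $a<A$, $j\geq1$ and $0<t<a$. Together with the equality case of Theorem~\ref{thm:main}, this proves the final assertion.
\end{proof}

\section{Exchanging area and sides}\label{sec:4}
In this section, we prove Proposition~\ref{prop:key}. The main point is that a regular polygon is determined by the two partial derivatives of its perimeter.

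\begin{lemma}\label{lem:inj}
The gradient map $\nabla L:U\to\mathbb R^2$ is injective.
\end{lemma}
\begin{proof}
Fix a value of $\lambda=\partial L/\partial a$. A point of this level set is determined by $s$, through
$$\tan y=\lambda\tanh s,\qquad\cos x=\cos y\cosh s.$$
For $s>0$, these equations define a point of $U$ exactly when $\cosh^2s<1+\lambda^2\tanh^2s$, that is, when $\cosh s<\lambda$. So the level set is a single smooth curve, parametrized by $s\in(0,\cosh^{-1}\lambda)$. Along it,
$$\tan^2x=\frac{1+\lambda^2\tanh^2s}{\cosh^2s}-1=\tanh^2s\left(\frac{\lambda^2}{\cosh^2s}-1\right).$$
Hence $u^2=\lambda^2/\cosh^2s-1$, and $du/ds<0$. Since $ds=\lambda\,dy-u\,dx$ and $\lambda$ is constant,
$$d(s+ux-\lambda y)=x\,du.$$
By \eqref{eq:grad}, $\partial L/\partial n$ is strictly decreasing along the curve.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
(1) At a local minimum we would have $\nabla L(n_1,a_1)=\nabla L(n_2,a_2)$. By Lemma~\ref{lem:inj}, the two points coincide. The Hessian of $E$ at the origin is then twice the Hessian of $L$ at this point. By Lemma~\ref{lem:basic}(4), it is negative in the direction $(1,2y)$, a contradiction.

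(2) We may assume that $a_1<a_2$, and that $0$ is a critical point. Let $y_1<y_2$ be the corresponding values of $y$, so that $\lambda(x,y_1)=\lambda(x,y_2)$. Put $w_i=\frac{\partial\lambda}{\partial y}(x,y_i)$. Strict convexity gives $w_1<0<w_2$. So, with $x$ fixed, $y_1$ and $y_2$ are locally smooth functions of the common value $\lambda$. By Lemma~\ref{lem:basic}(2),
$$\cos(y_1+y_2)=\frac{\cos x}{\lambda}-\sin x.$$
Differentiating with respect to $\lambda$, we get
$$\frac1{w_1}+\frac1{w_2}=\frac{\cos x}{\lambda^2\sin(y_1+y_2)}>0.$$
As $w_1w_2<0$, it follows that $w_1+w_2<0$. Therefore $\frac{\partial^2E}{\partial t^2}(0,0)=\frac{w_1+w_2}{2n_1}<0$.
\end{proof}

\section{Case $c=4$}\label{sec:5}
In this section, we prove Theorem~\ref{thm:four}. We first locate $\rho$. Write $f(t)=L(4,t)$.

\begin{lemma}\label{lem:rho}
There is $t_*\in(\pi,2\pi)$ such that $f(t)/t$ decreases on $(0,t_*]$ and increases on $[t_*,2\pi)$. Moreover, $3<\rho<3.11$.
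\end{lemma}
\begin{proof}
The function $tf'(t)-f(t)$ tends to $0$ as $t\to0$. By Lemma~\ref{lem:basic}(2), its derivative $tf''(t)$ is first negative and then positive. Since $f(t)/t\to\infty$ as $t\to2\pi$, the function $tf'(t)-f(t)$ changes sign exactly once, from negative to positive, at a point $t_*$. Thus $\rho=f(t_*)/t_*=f'(t_*)$.

Take $t_1=9.68-2\pi>\pi$, which corresponds to $y=1.21$. From \eqref{eq:L} and \eqref{eq:lambda},
$$3.05<f'(t_1)<3.06,\qquad3.10<f(t_1)/t_1<3.11.$$
So $t_1<t_*$ and $\rho<3.11$. As $\sin^2(1.21)>\sin(\pi/4)$, the function $f'$ increases on $[t_1,2\pi)$. Hence $\rho>f'(t_1)>3$.
\end{proof}

\begin{prop}\label{prop:four}
Let $N\geq4$, and let $a$ be the area of the regular $N$-gon with interior angle $\theta_*$. Then $L(N,a)\leq L(N,a-t)+f(t)$ for $0<t<\min\{a,2\pi\}$.
\end{prop}
\begin{proof}
Here $x=\pi/N\leq\pi/4$ and $\sec y=\rho$. By Lemma~\ref{lem:rho},
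$$\cos y<\tfrac13,\qquad\sin y>\tfrac{2\sqrt2}{3},\qquad\cot^2y<\tfrac18,\qquad1.23<y<1.25.$$
By Lemma~\ref{lem:basic}(3), $f-L(N,\cdot)$ is non-decreasing. So for $t>a/2$ we have
$$L(N,a-t)+f(t)\geq L(N,t)+f(a-t).$$
We may therefore assume that $t\leq a/2$.

The function $L(N,\cdot)$ is convex on $[a/2,a]$. To see this, note that the area $a/2$ corresponds to the coordinates $(x,\frac{x+y}2)$, and
\begin{align*}
2\sin^2\frac{x+y}{2}-2\sin x&=1-\cos y\cos x-(2-\sin y)\sin x\\
&>1-\frac13\cos x-\Big(2-\frac{2\sqrt2}{3}\Big)\sin x\geq1-\frac{7-2\sqrt2}{3\sqrt2}>0.
\end{align*}
Here we used that the first expression in the second line decreases on $[0,\pi/4]$. Now apply Lemma~\ref{lem:basic}(2).

It follows that the slope
$$S(t)=\frac{L(N,a)-L(N,a-t)}{t}$$
is non-increasing on $(0,a/2]$ and is at most $\lambda(x,y)$. We must show that $S(t)\leq f(t)/t$.

If $t\leq2\pi/3$, then Lemma~\ref{lem:rho} gives
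$$S(t)\leq\lambda\Big(\frac\pi4,y\Big)<3.11\sqrt{\frac87}<3.33<\frac{12}{\pi}\log(1+\sqrt2)=\frac{f(2\pi/3)}{2\pi/3}\leq\frac{f(t)}{t}.$$

Now let $2\pi/3<t\leq a/2$. Then $N\geq5$, because $a=8y-2\pi<4\pi/3$ when $N=4$. The number $S(2\pi/3)$ is the mean of the convex function $\lambda(x,\cdot)$ over $[y-x/3,y]$. Hence
$$2S(t)\leq2S(2\pi/3)\leq h(x),\qquad\text{where } h(\xi)=\lambda(\xi,y)+\lambda(\xi,y-\xi/3).$$
We extend $\lambda$ to $\xi=0$ by \eqref{eq:lambda}, so that $h(0)=2\rho$.

The function $h$ is convex on $[0,\pi/5]$. Indeed, for $r\in\{0,\frac13\}$, the function $\tan\xi\cot(y-r\xi)$ is a product of non-negative, non-decreasing convex functions of $\xi$. It is therefore convex, and by \eqref{eq:log} so is $\lambda(\xi,y-r\xi)$.

At the other endpoint, $\tan^2(\pi/5)<0.53$. Also $\eta=y-\pi/15$ lies in $(1,\pi/3)$, so $\sec\eta<2$ and $\cot^2\eta<0.42$. Thus
$$h\Big(\frac\pi5\Big)<\frac{\rho}{\sqrt{1-0.53/8}}+\frac{2}{\sqrt{1-0.53\cdot0.42}}<1.04\,\rho+2.3<2\rho.$$
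By convexity $h(x)\leq2\rho$, and so $S(t)\leq\rho\leq f(t)/t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
With $a$ as in Proposition~\ref{prop:four}, we have $b(t)\geq a$ for every $t\in(0,2\pi)$. This follows from the proposition if $t<a$, and from $b(t)>t$ otherwise. So $\Theta(N,4)\leq\theta_*$.

Now fix $0<\theta<\theta_*$ and put $y=(\pi-\theta)/2$, so that $\sec y>\rho$. Let $a_N=2Ny-2\pi$. By \eqref{eq:lambda}, as $N\to\infty$,
$$L(N,a_N)-L(N,a_N-t_*)=\int_0^{t_*}\lambda\Big(\frac\pi N,y-\frac{t}{2N}\Big)\,dt\longrightarrow t_*\sec y>f(t_*).$$
So $a_N>b(t_*)$ for all large $N$, which gives $\Theta(N,4)>\theta$.
\end{proof}

\section{Filling subgraphs}\label{sec:6}
In this section, we pass from a filling multi-geodesic $\Gamma$ on $X$ to a subgraph whose complementary triangles are under control. The idea of building such a graph one geodesic arc at a time is due to Gao, Wang and Wang (Section 2 in~\cite{GWW}), who treat closed surfaces. They move arcs away from multiple points. We keep the arcs in place and count angles instead.

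We regard $\Gamma$ as a graph whose vertices are its crossing points. Every closed geodesic not contained in $\partial X$ is crossed transversally by $\Gamma$. Otherwise it could be pushed into a component of $X\setminus\Gamma$, and it would be trivial or peripheral.

The \emph{faces} of a subgraph $G\subset\Gamma$ are the metric completions of the components of $X\setminus G$. A face is \emph{peripheral} if it is a once-punctured disc, or an annulus with one boundary component in $\partial X$. We call $G$ \emph{convex} if all interior angles of its faces are at most $\pi$. In that case the universal cover of each face is a convex subset of $\mathbb H^2$. A \emph{corner} of a face $W$ is a boundary point with angle less than $\pi$, and $n(W)$ is the number of corners. A disc face has at least three corners, and it is a \emph{triangle} if it has exactly three.

\begin{prop}\label{prop:graph}
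There is a convex subgraph $G\subset\Gamma$, all of whose faces are discs or peripheral, such that
\begin{equation}\label{eq:count}
\sum_{W\text{ disc}}\big(\max\{n(W),4\}-4\big)+\sum_{W\text{ peripheral}}n(W)\leq4|\chi|.
\end{equation}
\end{prop}
\begin{proof}
For a convex subgraph $G$, let $\tau(G)$ be the number of triangles. Put $d(G)=\sum(1-2\vartheta/\pi)$, where $\vartheta$ runs over the angles at the corners of all faces. The Gauss--Bonnet formula for the faces, together with $\area(X)=2\pi|\chi|$, gives
\begin{equation}\label{eq:GB}
\sum_W\big(n(W)-4\chi(W)\big)+d(G)=4|\chi|.
\end{equation}
Choose $G$ maximal among the convex subgraphs with $\tau(G)\leq d(G)$. The empty graph is one of these. If every face of $G$ is a disc or peripheral, then \eqref{eq:GB} gives \eqref{eq:count}. Suppose that a face $W$ is of neither kind.

By convexity, $W$ contains a closed geodesic $\delta\not\subset\partial X$, possibly as a boundary component. Indeed, if $\pi_1(W)$ is not cyclic, then $W$ contains infinitely many closed geodesics. If it is cyclic, then $W$ is a non-peripheral annulus, and we take its core geodesic.

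Some geodesic of $\Gamma$ crosses $\delta$ transversally. Follow it inside $W$ from the crossing point, in both directions, stopping on $\partial W$. We obtain either an arc $\gamma$ with ends on $\partial W$ and interior in the interior of $W$, or a closed geodesic $\gamma$ in the interior of $W$.

We will choose $\sigma\subset\gamma$ and put $G'=G\cup\sigma$. Either $\sigma$ is a simple closed geodesic, or it is an arc with embedded interior, each end of which lies on $\partial W$ or on the interior of $\sigma$. Attach the ends one after the other. Each divides an angle of size at most $\pi$ into two corners, so $G'$ is convex. Dividing a straight angle leaves $d$ unchanged, while dividing a corner increases $d$ by $1$. To contradict maximality, it is therefore enough to show that there is at most one new triangle, and that there is none unless a corner is divided.

\smallskip
\noindent\emph{Case 1: $\gamma$ is an arc with embedded interior.} Take $\sigma=\gamma$, and let $T$ be a new triangle.

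Suppose that $T$ lies along only one side of $\sigma$. Then $\sigma$ is homotopic into $\partial W$ with fixed ends. Choose lifts $\tilde\sigma$ and $\tilde\delta$ which meet transversally in the universal cover $\widetilde W$. The ends of $\tilde\sigma$ lie on one component of $\partial\widetilde W$, and in opposite closed half-planes of $\tilde\delta$. So this component meets $\tilde\delta$. A complete geodesic which lies in a convex set and meets its boundary is a whole boundary component. Hence both ends of $\tilde\sigma$ are on $\tilde\delta$, contrary to transversality.

So $T$ lies along both sides of $\sigma$, and it is the only new face. If no corner were divided, the ends of $\sigma$ would give $T$ four corners.

\smallskip
\noindent\emph{Case 2: $\gamma$ is an arc whose interior is not embedded.} Let $\sigma$ follow $\gamma$ from one end $z\in\partial W$ until it first meets itself. The other end of $\sigma$ creates only two corners. So the boundary of a new triangle $T$ must pass through one of the two corners at $z$. There it turns from $\partial W$ onto $\sigma$, and it can return to $\partial W$ only through the other corner at $z$. Thus $T$ contains both corners at $z$, and $T$ is unique. The sum of these two angles of $T$ is less than $\pi$, so a corner was divided.

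\smallskip
\noindent\emph{Case 3: $\gamma$ is closed.} If $\gamma$ is simple, take $\sigma=\gamma$. Every new face then has a boundary component without corners, so it is not a triangle.

Otherwise, let $\sigma$ be the closure of a maximal embedded open geodesic subarc of $\gamma$. By maximality, both ends of $\sigma$ lie on its interior. As $\sigma$ is disjoint from $\partial W$, all corners of a new triangle would be created by these ends. The corners so created are either two pairs of supplementary angles, or three angles with sum $\pi$. Any three of them have sum at least $\pi$, so there is no new triangle.
\end{proof}

\section{Surfaces with cusps or boundary}\label{sec:7}
In this section, we prove Theorem~\ref{thm:fill} and Corollary~\ref{cor:pairs}. We bound the length contributed by each face by a linear expression, and then add up. Define
$$H(x,y)=\cosh^{-1}\left(\frac{\cosh x}{\cos y}\right),\qquad x\geq0,\quad0\leq y<\frac\pi2.$$

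\begin{lemma}\label{lem:H}
The function $H$ is convex, and it is strictly convex where $y>0$.
\end{lemma}
\begin{proof}
Let $y>0$, and consider the quadratic form $Q=dx^2/\cosh^2x+dy^2/\cos^2y$. Differentiating $\log\cosh H=\log\cosh x-\log\cos y$ twice gives
$$\tanh H\cdot\mathrm{Hess}\,H=Q-\frac{(\tanh x\,dx+\tan y\,dy)^2}{\sinh^2H}.$$
By the Cauchy--Schwarz inequality, the last numerator is at most $(\sinh^2x+\sin^2y)\,Q$. Since $\sinh^2x+\sin^2y=\cos^2y\sinh^2H$, we get $\tanh H\cdot\mathrm{Hess}\,H\geq\sin^2y\cdot Q$. Convexity extends to $y=0$ by continuity.
\end{proof}

Put $x_0=B/(8|\chi|)$, so that $H(x_0,\pi/4)=s_0$. The tangent plane at $(x_0,\pi/4)$ gives constants $v,\kappa,\mu$ with
\begin{equation}\label{eq:plane}
2H(x,y)\geq2vx+2\kappa y-\mu,
\end{equation}
where equality holds exactly at $(x_0,\pi/4)$. We have $\kappa=\coth s_0\leq\sqrt2<\rho$. Taking $x=y=0$ shows that $\mu\geq0$.

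The next lemma is related to the isoperimetric inequality for polygonal cusps in~\cite{SS}, whose decomposition into triangles we use. It is also related to the results of Porti~\cite{Por} on polygons with fixed angles around a cusp or a boundary geodesic.

\begin{lemma}\label{lem:periph}
Let $W$ be a peripheral face of a convex subgraph. Let $b$ be the length of $W\cap\partial X$, with $b=0$ for a cusp, and let $l$ be the length of the rest of $\partial W$. Then
$$l\geq vb+\kappa\,\area(W)-\mu\,n(W).$$
If equality holds, then all corners of $W$ are right angles, and all sides between them have length $2s_0$.
\end{lemma}
\begin{proof}
By the Gauss--Bonnet formula, $n(W)\geq1$. From each corner, draw the perpendicular to $W\cap\partial X$, or the ray into the cusp. By convexity, this cuts $W$ into $n(W)$ pieces. Each piece is a quadrilateral with two right angles at its base, or a triangle with one ideal vertex.

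Consider a piece whose base has length $b'$, where $b'=0$ for a triangle. Let $l'$ be the length of the opposite side, and let $\alpha,\beta$ be the angles at the ends of that side. The area of the piece is $A'=\pi-\alpha-\beta$. By Section 3.5 in~\cite{Rat},
$$\cosh l'=\frac{\cosh b'+\cos\alpha\cos\beta}{\sin\alpha\sin\beta}.$$
It follows that
$$\cosh^2\frac{l'}2=1+\frac{\cosh b'-\cos A'}{\cos(\alpha-\beta)+\cos A'}\geq\frac{1+\cosh b'}{1+\cos A'}=\frac{\cosh^2(b'/2)}{\cos^2(A'/2)},$$
with equality only if $\alpha=\beta$. By \eqref{eq:plane},
$$l'\geq2H(b'/2,A'/2)\geq vb'+\kappa A'-\mu.$$
Equality holds throughout exactly when $\alpha=\beta=\pi/4$ and $b'=2x_0$, and then $l'=2s_0$. Now sum over the pieces.
\end{proof}

\begin{lemma}\label{lem:disc}
If $m\geq4$ and $0<A<(m-2)\pi$, then $L(m,A)>\kappa A-\mu(m-4)$.
\end{lemma}
\begin{proof}
Fix $y=(A+2\pi)/(2m)$. For real $n\geq n_0:=\max\{4,\pi/y\}$, put
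$$\Phi(n)=L(n,2ny-2\pi)-\kappa(2ny-2\pi)+\mu(n-4).$$
We must show that $\Phi(m)>0$. By Lemma~\ref{lem:basic}(4), $\Phi$ is strictly concave. By \eqref{eq:plane},
$$\lim_{n\to\infty}\frac{\Phi(n)}{n}=2H(0,y)-2\kappa y+\mu\geq0.$$
So $\Phi$ is strictly increasing. If $n_0=\pi/y$, then $m>n_0$, and $\Phi(m)>\Phi(n_0)=\mu(n_0-4)\geq0$. Otherwise $n_0=4>\pi/y$, and $\Phi(m)\geq\Phi(4)\geq(\rho-\kappa)(8y-2\pi)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fill}]
Take $G$ as in Proposition~\ref{prop:graph}. Let $W$ be a disc face, and put $m=\max\{n(W),4\}$. By Lemmas~\ref{lem:basic}(3) and~\ref{lem:disc},
$$\Perim(W)\geq L(m,\area(W))>\kappa\,\area(W)-\mu(m-4).$$
Add these inequalities to those of Lemma~\ref{lem:periph}. Each edge of $G$ is counted twice. Using \eqref{eq:count} and $\mu\geq0$, we obtain
$$2\ell(\Gamma)\geq2\ell(G)\geq vB+2\pi|\chi|\kappa-4|\chi|\mu=4|\chi|\Big(2vx_0+\frac{\pi}{2}\kappa-\mu\Big)=8|\chi|\,s_0.$$

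If equality holds, then $G=\Gamma$ and there is no disc face. By Lemma~\ref{lem:periph}, all angles are right angles and all edges have length $2s_0$. Conversely, if these conditions hold, then $\Gamma$ is a $4$-valent graph with Euler characteristic $\chi$. It has $2|\chi|$ edges, so its length is $4|\chi|s_0$.

It remains to construct examples. Choose a $4$-valent graph which cuts the closed surface of genus $g$ into exactly $p$ discs. For $(g,p)=(0,3)$ take a figure eight. For $g\geq1$ and $p=1$ take a chain of $2g$ simple closed curves. Adding a small curl to an edge increases $p$ by one, and this gives all the other cases. The graph has $|\chi|=2g-2+p$ vertices, and its faces have $4|\chi|$ sides in total.

Consider the piece from the proof of Lemma~\ref{lem:periph} with $\alpha=\beta=\pi/4$ and $b'=2x_0$. Replace each $n$-sided face by $n$ copies of this piece, glued cyclically. The result is a right-angled annulus with a geodesic boundary component if $B>0$, and a right-angled polygon around a complete cusp if $B=0$. All sides have length $2s_0$, and four right angles meet at each vertex. So the faces glue to a hyperbolic surface, whose boundary has total length $4|\chi|\cdot2x_0=B$. On this surface the graph is a filling multi-geodesic of length $4|\chi|s_0$.
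\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
For $B=0$ we have $s_0=\log(1+\sqrt2)$, so the first assertion is part of Theorem~\ref{thm:fill}.

A filling pair which attains the bound has no complementary disc, so it has exactly $2g-2+p$ crossings. Conversely, the construction above can be applied to any filling pair with this number of crossings. By the work of Aougab--Taylor~\cite{AT}, completed in genus two by Jeffreys~\cite{Jef}, such a pair exists for all $g$ and $p\geq1$, except when $(g,p)=(2,1)$, or $g=0$ and $p$ is odd.
\end{proof}

\end{document}
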